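\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Cn}{{\C^n}}
\newcommand{\poly}{\mathcal P}
\newcommand{\test}{\mathcal D}
\newcommand{\op}{\mathcal O}
\newcommand{\alg}{\mathcal A}
\newcommand{\Cphi}{\mathcal C_\varphi}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Closure of polynomials and exponentials]{The closure of polynomials and exponentials\\ for temperate weights on $\Rn$}
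\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Bernstein's weighted approximation problem on $\Rn$, and its trigonometric counterpart, for all rapidly decreasing weights $e^{-\varphi}$ with a temperate exponent $\varphi$. No symmetry, monotonicity, convexity or product structure is assumed. We also determine the closure when density fails. Each such weight singles out a linear subspace $V$ of $\Rn$, and in the associated Fr\'echet algebra the closure consists precisely of the functions which are entire along $V$ and satisfy a growth bound given by a plurisubharmonic envelope.

For exponents which are subadditive up to a constant factor we compute $V$: it is the set of directions in which the logarithmic integral converges. This holds without further hypotheses in the trigonometric case, and for even exponents with a lower growth condition in the polynomial case. Thus Hall's necessary condition on lines becomes sufficient. As applications we obtain a Denjoy--Carleman theorem for anisotropic Beurling algebras and a characterization of the L\'evy semigroups with the unique continuation property.
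\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Let $w$ be a positive, continuous and rapidly decreasing weight on $\Rn$. Let $C_w$ be the space of continuous $f$ such that $fw$ vanishes at infinity, with norm $\|fw\|_\infty$, and let $\op_w$ be the space of smooth functions with all derivatives in $C_w$. Bernstein's problem asks when the polynomials $\poly$ are dense in such spaces. If they are not, one wants to know their closure.

On the real line there is a classical alternative. Up to a factor $1+|x|$ in the weight, $\poly$ is dense in $C_w$ precisely when evaluation at a nonreal point is unbounded; otherwise its closure consists of entire functions \cite{Mergelyan,Koosis}. Levinson and McKean \cite{LM} established a similar alternative for exponentials with spectral parameters close to the origin. The proofs divide $p(x)-p(z)$ by $x-z$, an operation which has no adequate substitute in several variables.

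For $\Rn$, de Jeu \cite{deJeu}, building on work of Nachbin and Zapata \cite{Nachbin,Zapata}, showed how density in $\op_w$ yields approximation theorems in a great many other spaces. His sufficient condition is that $w$ be \emph{quasi-analytic}, i.e., that
\begin{equation}\label{eq:qa}
\sum_{m=1}^\infty\|(v,x)^mw(x)\|_\infty^{-1/m}=\infty
\end{equation}
for all $v$ in some basis of $\Rn$. His necessary condition is Hall's condition on every line:
\begin{equation}\label{eq:hall}
\int_{-\infty}^\infty\frac{\log w(x+ty)}{1+t^2}\,dt=-\infty\qquad(x,y\in\Rn,\ y\neq0).
\end{equation}
There is a gap between these conditions. He also draws attention to the lack of general methods for describing a proper closure. The present paper answers both questions for the following class of weights.

\begin{definition}
An \emph{exponent} is a continuous function $\varphi:\Rn\to[1,\infty)$ such that $\varphi(x)/\log|x|\to\infty$ as $|x|\to\infty$. It is \emph{temperate} if, for some $K\geq1$ and some integer $N\geq1$,
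\begin{equation}\label{eq:temperate}
\varphi(x+h)\leq K(1+|h|)^N\varphi(x)\qquad(x,h\in\Rn).
\end{equation}
It is \emph{quasi-subadditive} if $\varphi(x+h)\leq K(\varphi(x)+\varphi(h))$ for some $K\geq1$ and all $x,h$. The associated weight is $w=e^{-\varphi}$.
\end{definition}

Note that \eqref{eq:temperate} is imposed on the \emph{logarithm} of the weight. Uniformly continuous exponents are temperate. So are quasi-subadditive ones, since $\varphi(2h)\leq2K\varphi(h)$ forces polynomial growth. The temperate exponents are stable under sums, products, maxima and minima.

It is convenient to consider all powers of $w$ at once. Let $\Cphi$ be the Fr\'echet algebra of continuous functions $f$ on $\Rn$ such that
\[
\|f\|_s=\sup_{x\in\Rn}|f(x)|e^{-s\varphi(x)}<\infty\qquad\text{for all }s>0.
\]
For $\tau\geq0$ let $\poly_\tau$ consist of the entire functions $p$ with $|p(z)|\leq C(1+|z|)^ke^{\tau|\ima z|}$ for some $C$ and $k$. Thus $\poly_0=\poly$. A parameter $a\in\{0,1\}$ will distinguish the \emph{polynomial case} $a=0$ from the \emph{trigonometric case} $a=1$. Taking closures in $\Cphi$, put
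\[
\alg_a=\alg_a(\varphi)=\bigcap_{\tau>0}\overline{\poly_{a\tau}}.
\]
Then $\alg_0$ is the closure of the polynomials, and $\alg_1$ consists of the functions which can be approximated by exponential sums with arbitrarily small spectral parameters (Lemma~\ref{lem:algebra}). For $E\subset\Rn$ we write $\EE(E)$ for the span of the functions $e_{i\lambda}(x)=e^{i(\lambda,x)}$ with $\lambda\in E$.

For $d=1,2,\ldots$ let $\UU_d$ be the set of continuous plurisubharmonic functions $u$ on $\Cn$ such that
\begin{equation}\label{eq:competitors}
u\leq\varphi\ \text{ on }\Rn,\qquad u(z)\leq d\log(e+|z|)+a|\ima z|\ \text{ on }\Cn.
\end{equation}
We define the \emph{envelope} $U$ of $\varphi$ and the \emph{Mergelyan majorant} $M$ by
\begin{gather*}
U_d(z)=\sup_{u\in\UU_d}u(z),\qquad U(z)=\sup_dU_d(z),\\
M(z)=\sup\{\,|p(z)|\mid p\in\poly_a,\ \|pw\|_\infty\leq1\,\}.
\end{gather*}

\begin{theorem}\label{thm:main}
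Let $\varphi$ be a temperate exponent and let $a\in\{0,1\}$. There is a unique linear subspace $V=V_a(\varphi)$ of $\Rn$ with the following properties.
\begin{enumerate}
\item $U$ and $M$ are locally bounded on $\Rn+iV$, and both are infinite at every other point of $\Cn$.
\item $\alg_a$ consists precisely of the restrictions to $\Rn$ of the continuous functions $F$ on $\Rn+iV$ which are holomorphic on every coset $x+V+iV$ and for which $Fe^{-sU}$ is bounded for every $s>0$.
\item Let $X$ be any of the spaces $C_{w^t}$, $\op_{w^t}$ or $L_p(\Rn,w^t\,dx)$, with $t>0$ and $1\leq p<\infty$. If $a=0$, then $\poly$ is dense in $X$ if and only if $V=0$. If $a=1$ and $V=0$, then $\EE(E)$ is dense in $X$ for every somewhere dense set $E$. If $a=1$ and $V\neq0$, then $\EE(E)$ is not dense in $X$ for any bounded set $E$.
\end{enumerate}
\end{theorem}

In particular, Mergelyan's criterion is valid in all dimensions for these weights. Theorem~\ref{thm:main} is as explicit as that criterion is on the line. Our second result shows that, for a large class of weights, $V$ can be read off from one-dimensional integrals. Put
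\[
H(\varphi)=\Big\{\,y\in\Rn\ \Big|\ \int_{-\infty}^\infty\frac{\varphi(ty)}{1+t^2}\,dt<\infty\,\Big\}.
\]
For temperate $\varphi$, Hall's condition \eqref{eq:hall} says that $H(\varphi)=0$.

\begin{theorem}\label{thm:lines}
Let $\varphi$ be a quasi-subadditive exponent.
\begin{enumerate}
\item $V_1(\varphi)=H(\varphi)$.
\item Suppose in addition that $\varphi$ is even and that, for some $\beta>0$ and $K\geq1$,
\begin{equation}\label{eq:lower}
\varphi(tx)\leq K(t^\beta\varphi(x)+1)\qquad(0\leq t\leq1,\ x\in\Rn).
\end{equation}
Then also $V_0(\varphi)=H(\varphi)$. Hence $\poly$ is dense in $\op_w$ if and only if \eqref{eq:hall} holds.
\end{enumerate}
\end{theorem}

The exponent $1+|x|^{1/2}+\dist(x,V)$ shows that every subspace occurs. Example~\ref{ex:rotating} gives a weight for which the theorem yields density although \eqref{eq:qa} fails for \emph{every} $v\neq0$. Example~\ref{ex:parabola} shows that \eqref{eq:hall} is not sufficient for temperate exponents in general. We do not solve Bernstein's problem for exponents which are not temperate.

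Let us explain the idea of the proof. Condition \eqref{eq:temperate} implies that $U_d(x+iy)$ is, up to polynomial factors, independent of $x$ and convex in $y$. Suppose that $U_d$ attains a very large value $A$ on a fixed ball. Then, within a radius which is a power of $A$, the set where $U_d\leq A^{1/4}$ is essentially confined to a slab $|(\xi,y)|\leq r$. We cut off $e^{it(\xi,z)}$ outside this slab and correct the result by solving a $\dbar$-equation. Passing from an $L_2$-estimate on $\Cn$ to a uniform estimate on $\Rn$ costs a factor $A^n$, whereas the data are smaller than any prescribed negative power of $A$. Hence all bounded continuous functions of one linear form can be approximated, and induction on the dimension takes over.

The use of $\dbar$-estimates for approximation on totally real sets is due to H\"ormander and Wermer \cite{HW}. They were applied to weighted approximation by Taylor \cite{Taylor} and by Ferrier and Sibony \cite{FS}, and Proposition~\ref{prop:entire} follows Taylor's method. The functions $U_d$ are weighted extremal functions of Siciak's type, and Lemma~\ref{lem:localization} is a localization argument in the manner of \cite{Nachbin}. Among recent work on bounded evaluations, \cite{KP} treats hyperplanes and curves in the moment problem, and \cite{Putinar} treats compactly supported measures on Stein curves. We are not aware of earlier versions of Theorems~\ref{thm:main} and~\ref{thm:lines} for $n\geq2$.

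Section~\ref{sec:notations} fixes the notation. Section~\ref{sec:weights} contains the estimates for the envelopes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:closure} and Theorem~\ref{thm:lines} in Section~\ref{sec:lines}. The applications follow in Section~\ref{sec:applications}. An appendix supplies the Jensen measures which are used in Section~\ref{sec:lines}.

\section{Notations and auxiliary results}\label{sec:notations}

We write $z=x+iy$ with $x,y\in\Rn$. The inner product $(\,.\,,\,.\,)$ is extended bilinearly to $\Cn$, and $|\,.\,|$ is the Euclidean norm. The standard basis is $e_1,\ldots,e_n$. We put $\test=C_c^\infty(\Rn)$, and $V_\C=V+iV$ for a subspace $V$ of $\Rn$. Integrals without an indicated measure are taken with respect to Lebesgue measure. The letters $C$ and $c$ denote positive constants which may change from line to line and which never depend on $d$.

The restriction $\varphi|_V$ of a temperate exponent to a subspace is again one, so that all our definitions apply to it. Its envelope, a function on $V_\C$, is denoted by $U^V$. If $V=0$, then $U^V$ is a finite constant and $\alg_a(\varphi|_V)=\C$.

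The function $U_d$ is lower semicontinuous and at least $1$. Its upper semicontinuous regularization $U_d^*$ is plurisubharmonic, satisfies $U_d^*\geq U_d$, and obeys every continuous upper bound which $U_d$ obeys on an open set.

We use H\"ormander's theorem in the following form \cite[Theorem 4.4.2]{Hormander}.

\begin{theorem}\label{thm:hormander}
Let $\psi$ be plurisubharmonic on $\Cn$ and let $\omega$ be a $\dbar$-closed $(0,1)$-form with $\int|\omega|^2e^{-\psi}<\infty$. Then $\dbar v=\omega$ has a locally square integrable solution with
\[
\int|v|^2e^{-\psi}(1+|z|^2)^{-2}\leq\int|\omega|^2e^{-\psi}.
\]
\end{theorem}

Finally, $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|$ denotes the Green function of $\C\setminus[-1,1]$ with pole at infinity. It is continuous, nonnegative and subharmonic on $\C$, has logarithmic growth, and vanishes on $[-1,1]$. For real $t$ one has $G(t)\leq\log(2|t|)$ if $|t|\geq1$, and $G(it)\geq|t|/2$ if $|t|\leq1$.

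\section{Temperate weights and associated envelopes}\label{sec:weights}

In this section and the next, $\varphi$ is a temperate exponent and $a\in\{0,1\}$ is fixed.

\subsection{Preliminaries on the spaces}
A uniformly bounded sequence of continuous functions which converges locally uniformly also converges in $\Cphi$. A continuous functional on $\Cphi$ is bounded for one of the norms $\|\,.\,\|_s$, and is therefore given by a complex measure $\mu$ with $\int e^{s\varphi}\,d|\mu|<\infty$.

\begin{lemma}\label{lem:algebra}
$\alg_a$ is a closed subalgebra of $\Cphi$, and
\[
\alg_1=\bigcap_{\tau>0}\overline{\EE(\{|\lambda|<\tau\})}.
\]
\end{lemma}

\begin{proof}
The first statement follows from $\|fg\|_{2s}\leq\|f\|_s\|g\|_s$ and $\poly_\tau\poly_\tau\subset\poly_{2\tau}$. In the second, the inclusion $\supset$ is clear. Suppose that a functional $\mu$ annihilates $\EE(\{|\lambda|<\tau\})$. Then the smooth function $\widehat\mu$ vanishes for $|\lambda|<\tau$. By the Paley--Wiener--Schwartz theorem, each element of $\poly_{\tau/2}$ is the Fourier transform of a distribution supported in $\{|\lambda|\leq\tau/2\}$. Hence $\mu$ annihilates $\poly_{\tau/2}$, and the Hahn--Banach theorem gives the other inclusion.
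\end{proof}

Let $\op_\varphi$ be the Fr\'echet space of smooth functions with all derivatives in $\Cphi$. It contains the spaces $\poly_\tau$.

\begin{lemma}\label{lem:smoothing}
Let $L\subset\op_\varphi$ be a subspace which is stable under convolution with $\test$. Then its closure in $\op_\varphi$ is the intersection of $\op_\varphi$ with its closure in $\Cphi$.
\end{lemma}

\begin{proof}
For $\chi\in\test$, \eqref{eq:temperate} gives $\|\partial^\alpha(f*\chi)\|_s\leq C_\alpha\|f\|_{cs}$. So if $f$ is in the closure of $L$ in $\Cphi$, then $f*\chi$ is in its closure in $\op_\varphi$. If $f\in\op_\varphi$ and $\chi_\epsilon$ is a standard mollifier, then $f*\chi_\epsilon\to f$ in $\op_\varphi$ by the mean value theorem and \eqref{eq:temperate}. The opposite inclusion is trivial.
\end{proof}

The lemma applies to $\poly_\tau$, $\EE(E)$ and $\test$.

\subsection{Estimates for the envelopes}
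If $0\neq p\in\poly_{as}$, then $s^{-1}\log^+(|p|/\|p\|_s)$ belongs to $\UU_d$ for large $d$. Therefore
\begin{equation}\label{eq:evaluation}
|p(z)|\leq\|p\|_s\,e^{sU(z)}\qquad(p\in\poly_{as},\ z\in\Cn).
\end{equation}
In particular $M\leq e^U$. Put $A_d(r)=\sup_{|y|\leq r}U_d(iy)$; this is finite and at least $1$.

\begin{lemma}\label{lem:envelope}
There is a constant $C_0$ such that the following hold for all $d$.
\begin{enumerate}
\item $U_d(\bar z)=U_d(z)$, and $U_d(z+h)\leq K(1+|h|)^NU_d(z)$ for $z\in\Cn$ and $h\in\Rn$.
\item $U_d^*(x+iy)\leq C_0\big(\varphi(x)+A_d(1)(1+|x|)^N|y|\big)$ for $|y|<1$.
\item If $R\geq1$ and $S=\{\,y\mid|y|\leq R,\ U_d(iy)\leq B\,\}$, then $U_d(iy)\leq C_0R^{nN}B$ for all $y$ in the convex hull of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\UU_d$. Since $\log(e+|z+h|)\leq(1+|h|)\log(e+|z|)$, the functions $u(\bar z)$ and $K^{-1}(1+|h|)^{-N}u(z+h)$ are again in $\UU_d$. This proves (1).

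Next we claim that, for $x,y_0,y_1\in\Rn$, $0<t<1$ and $y_t=(1-t)y_0+ty_1$,
\begin{equation}\label{eq:strip}
U_d(x+iy_t)\leq C(1+|y_1-y_0|)^N\big(U_d(x+iy_0)+t\,U_d(x+iy_1)\big).
\end{equation}
For $u\in\UU_d$ consider $v(\zeta)=u(x+iy_0+\zeta(y_1-y_0))$ on the strip $0\leq\ima\zeta\leq1$. By (1),
\[
v(\eta+ij)\leq K(1+|\eta|)^N(1+|y_1-y_0|)^NU_d(x+iy_j)\qquad(\eta\in\R,\ j=0,1).
\]
As $v$ is subharmonic and grows at most logarithmically in the strip, it is majorized by the Poisson integral of these bounds. The harmonic measure at $it$ has the densities
\[
\frac{\sin\pi t}{2(\cosh\pi\eta\mp\cos\pi t)}
\]
on the lower and upper edge, with masses $1-t$ and $t$, respectively. Both densities are at most $Cte^{-\pi|\eta|}$ for $|\eta|\geq1$. Hence the integral of $(1+|\eta|)^N$ is at most $C$ on the lower edge and at most $Ct$ on the upper edge. This gives \eqref{eq:strip}.

For (2), take $y_0=0$, $y_1=y/|y|$ and $t=|y|$, use $U_d(x)\leq\varphi(x)$ and (1), and pass to the regularization. For (3), a point of the convex hull is a convex combination of $n+1$ points of $S$ by Carath\'eodory's theorem. It is reached by at most $n$ applications of \eqref{eq:strip} with $x=0$, each of which costs a factor $CR^N$.
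\end{proof}

\subsection{Two $L_2$-estimates}
For $\sigma>0$ and an integer $k>n$ put
\[
\|g\|_{d,\sigma,k}^2=\int_{\Cn}|g|^2e^{-2\sigma U_d^*}(1+|z|^2)^{-k}.
\]

\begin{lemma}\label{lem:dbar}
Let $F$ be smooth on $\Cn$, with $F$ and $\dbar F$ bounded. Then there exists $p\in\poly_{a\sigma}$ such that $\|F-p\|_{d,\sigma,k+2}\leq\|\dbar F\|_{d,\sigma,k}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:hormander} to $\omega=\dbar F$ and $\psi=2\sigma U_d^*+k\log(1+|z|^2)$, and put $p=F-v$. Then $p$ is entire and $\|p\|_{d,\sigma,k+2}<\infty$. The mean value inequality on unit balls, combined with \eqref{eq:competitors}, shows that $p(z)=O((1+|z|)^{\sigma d+k+2}e^{a\sigma|y|})$.
\end{proof}

Let $T$ denote the tube $\{\,z\mid|y|<1\,\}$.

\begin{lemma}\label{lem:trace}
There is a constant $c_0>0$ with the following property. Let $s>0$, $0<\sigma\leq c_0s$, $k\geq0$ and $A\geq1$. Let $\Psi$ be a measurable function on $T$ such that
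\[
\Psi(x+iy)\leq C_0\big(\varphi(x)+A(1+|x|)^N|y|\big).
\]
Then every entire function $g$ satisfies
\[
\|g\|_s\leq CA^n\Big(\int_T|g|^2e^{-2\sigma\Psi}(1+|z|^2)^{-k}\Big)^{1/2},
\]
where $C$ depends only on $\varphi$, $s$ and $k$.
\end{lemma}

\begin{proof}
Fix $x\in\Rn$. The open ball in $\Cn$ with center $x$ and radius $A^{-1}(1+|x|)^{-N}$ lies in $T$. On this ball $\Psi\leq C_1\varphi(x)$, where $C_1=2^N(K+1)C_0$. Take $c_0=1/(2C_1)$. If $I$ denotes the integral in the statement, the mean value inequality on the ball yields
\[
|g(x)|\leq CA^n(1+|x|)^{nN+k}e^{s\varphi(x)/2}I^{1/2}.
\]
Since $(1+|x|)^{nN+k}e^{-s\varphi(x)/2}$ is bounded, the lemma follows.
\end{proof}

\section{Closure in $\Cphi$}\label{sec:closure}

\subsection{The alternative}
Either the envelope is locally bounded or it is not. The two propositions below deal with these possibilities; the first is the main step of the paper.

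\begin{proposition}\label{prop:key}
Suppose that $\sup_{|y|\leq r}U(iy)=\infty$ for some $r\geq1$. Then there is a unit vector $\xi\in\Rn$ such that $e_{it\xi}\in\alg_a$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Write $A=A_d(r)$, so that $A\to\infty$ as $d\to\infty$. Put
\[
R=A^{1/(4nN)},\qquad S=\{\,y\mid|y|\leq R,\ U_d(iy)\leq A^{1/2}\,\}.
\]
Then $S=-S$, and $0\in S$ for large $d$. By Lemma~\ref{lem:envelope}(3), $U_d(iy)\leq C_0A^{3/4}$ on the convex hull of $S$. Choose $y_d$ with $|y_d|\leq r$ and $U_d(iy_d)>A/2$. For large $d$ this point is outside the convex hull. Hence there is a unit vector $\xi_d$ with $(\xi_d,y)\leq(\xi_d,y_d)\leq r$ for all $y\in S$. By symmetry, $|(\xi_d,y)|\leq r$ on $S$. Lemma~\ref{lem:envelope}(1) now shows that
\begin{equation}\label{eq:gain}
U_d(z)\geq\frac{A^{1/2}}{K(1+R)^N}\geq cA^{1/4}\qquad\text{if }|z|\leq R\text{ and }|(\xi_d,y)|>r.
\end{equation}
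Let $\xi$ be a limit point of the $\xi_d$.

Fix $t\in\R$ and $s,\tau>0$. Put $\sigma=\min(\tau,c_0s)$ and $k=n+4nN(n+1)$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-r,r]$, and let
\[
F_d(z)=\chi\big((\xi_d,y)\big)\,e^{it(\xi_d,z)}.
\]
Both $F_d$ and $\dbar F_d$ are bounded, uniformly in $d$. Moreover, $\dbar F_d$ vanishes where $|(\xi_d,y)|\leq r$. Integrating separately over $|z|\leq R$ and $|z|>R$, and using \eqref{eq:gain} on the first region, we find
\[
\|\dbar F_d\|_{d,\sigma,k}^2\leq C\big(e^{-2\sigma cA^{1/4}}+R^{2n-2k}\big)\leq CA^{-2n-2}.
\]
Lemma~\ref{lem:dbar} provides $p_d\in\poly_{a\tau}$ with $\|F_d-p_d\|_{d,\sigma,k+2}\leq CA^{-n-1}$. On $T$ the function $F_d$ coincides with the entire function $e_{it\xi_d}$. Since $A\geq A_d(1)$, Lemma~\ref{lem:envelope}(2) allows us to apply Lemma~\ref{lem:trace} with $\Psi=U_d^*$. We obtain
\[
\|e_{it\xi_d}-p_d\|_s\leq CA^n\cdot A^{-n-1}\longrightarrow0.
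\]
Along a subsequence $e_{it\xi_d}\to e_{it\xi}$ in $\Cphi$. As $s$ and $\tau$ were arbitrary, $e_{it\xi}\in\alg_a$.
\end{proof}

\begin{proposition}\label{prop:entire}
Suppose that $U$ is locally bounded on $\Cn$. If $f$ is entire and $fe^{-\sigma U}$ is bounded for every $\sigma>0$, then $f\in\alg_a$.
\end{proposition}

\begin{proof}
Since $U\leq\varphi$ on $\Rn$, we have $f\in\Cphi$. Fix $s,\tau>0$ and put $\sigma=\min(\tau,c_0s)$. Choose $\chi\in C_c^\infty(\Cn)$ equal to $1$ on the unit ball, and let $F(z)=\chi(z/R)f(z)$ with $R\geq1$. Since $U_d^*\geq U_d$ and $U_d\uparrow U$, dominated convergence on the compact support of $F$ gives
\[
\limsup_{d\to\infty}\|\dbar F\|_{d,\sigma,n+1}^2\leq C\int_{|z|>R}|f|^2e^{-2\sigma U}(1+|z|^2)^{-n-1}\leq CR^{-2},
\]
with $C$ independent of $R$. Taking $d$ large in Lemma~\ref{lem:dbar}, we find $p\in\poly_{a\tau}$ with $\|F-p\|_{d,\sigma,n+3}\leq C/R$.

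Put $\Psi=\sup_dU_d^*$, which majorizes $U$. As $f-F$ vanishes for $|z|\leq R$ and is bounded by $Ce^{\sigma U}$, it follows that
\[
\int|f-p|^2e^{-2\sigma\Psi}(1+|z|^2)^{-n-3}\leq CR^{-2}.
\]
Lemma~\ref{lem:trace} applies to $\Psi$ with the finite constant $A=\sup_dA_d(1)$. Hence $\|f-p\|_s\leq C/R$, and we let $R\to\infty$.
\end{proof}

\subsection{Reduction of the dimension}

\begin{lemma}\label{lem:localization}
Let $L$ be a subspace of $\Rn$ such that $e_{i\lambda}\in\alg_a$ for all $\lambda\in L^\perp$.
\begin{enumerate}
\item $\alg_a$ contains every bounded continuous function which is constant on the cosets of $L$.
\item Let $f\in\Cphi$. If the function $x\mapsto f(b+x)$ on $L$ belongs to $\alg_a(\varphi|_L)$ for every $b\in L^\perp$, then $f\in\alg_a(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded continuous function on $L^\perp$ is a locally uniform limit of a uniformly bounded sequence of trigonometric polynomials: cut off, periodize and take Fej\'er means. This proves (1).

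For (2), fix $s,\tau,\delta>0$. Let $b\in L^\perp$. Since $\varphi(b+x)\geq K^{-1}(1+|b|)^{-N}\varphi(x)$, the hypothesis supplies an approximant on $L$ whose composition $p_b$ with the orthogonal projection onto $L$ lies in $\poly_{a\tau}$ and satisfies
\begin{equation}\label{eq:local}
|f-p_b|e^{-s\varphi}<\delta
\end{equation}
on $b+L$. The set where \eqref{eq:local} fails is compact. Hence \eqref{eq:local} holds on $O_b+L$ for some neighborhood $O_b$ of $b$ in $L^\perp$.

Let $Z$ be the projection onto $L^\perp$ of the compact set $\{|f|e^{-s\varphi}\geq\delta\}$. Choose finitely many continuous functions $\chi_j\geq0$ on $L^\perp$, each supported in some $O_{b_j}$, whose sum is at most $1$ everywhere and equal to $1$ on $Z$. We regard them as functions on $\Rn$. Then
\[
f-\sum_j\chi_jp_{b_j}=\sum_j\chi_j(f-p_{b_j})+\Big(1-\sum_j\chi_j\Big)f
\]
has $\|\,.\,\|_s$-norm at most $\delta$. By (1), $\sum_j\chi_jp_{b_j}\in\overline{\poly_{2a\tau}}$. Since $s,\tau,\delta$ were arbitrary, $f\in\alg_a$.
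\end{proof}

\begin{proposition}\label{prop:subspace}
There is a subspace $V$ of $\Rn$ such that $e_{i\lambda}\in\alg_a$ for all $\lambda\in V^\perp$, and such that $U^V$ is locally bounded on $V_\C$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $y\mapsto U(iy)$ is bounded on every ball, then $U$ is locally bounded by Lemma~\ref{lem:envelope}(1), and we take $V=\Rn$. Otherwise, let $\xi$ be as in Proposition~\ref{prop:key} and put $L=\xi^\perp$. Let $V\subset L$ be the subspace given by the induction hypothesis for $\varphi|_L$.

Let $\lambda\in V^\perp$, and let $\lambda'$ be its projection onto $L$. Then $\lambda'$ is orthogonal to $V$, so that $e_{i\lambda'}\in\alg_a(\varphi|_L)$. On each coset $b+L$ the function $e_{i\lambda}$ is a constant multiple of $e_{i\lambda'}$. Lemma~\ref{lem:localization}(2) shows that $e_{i\lambda}\in\alg_a(\varphi)$.
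\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $V$ be as in Proposition~\ref{prop:subspace}. Its uniqueness will be a consequence of (1).

\emph{Part} (1). The restriction to $V_\C$ of an element of $\UU_d$ satisfies \eqref{eq:competitors} for $\varphi|_V$. Thus $U\leq U^V$ on $V_\C$, and Lemma~\ref{lem:envelope}(1) gives
\begin{equation}\label{eq:coset}
U(b+z)\leq K(1+|b|)^NU^V(z)\qquad(b\in V^\perp,\ z\in V_\C).
\end{equation}
So $U$, and hence $M$, is locally bounded on $\Rn+iV$.

If $z\notin\Rn+iV$, choose $\xi\in V^\perp$ such that $(\xi,z)$ is not real, and put $\ell(\zeta)=(\xi,\zeta-z)$. On $\Rn$ the function $1/\ell$ is bounded, continuous and constant on the cosets of $V$. By Lemma~\ref{lem:localization}(1) there are $p_j\in\poly_a$ with $p_j\to1/\ell$ in $\Cphi$. The functions $1-\ell p_j\in\poly_a$ tend to $0$ in $\Cphi$ and have the value $1$ at $z$. Hence $M(z)=\infty$, and then $U(z)=\infty$ as well.

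\emph{Part} (2). Let $f\in\alg_a$ and $s>0$. Choose $p_j\in\poly_{as}$ with $\|f-p_j\|_s\to0$. By \eqref{eq:evaluation}, the $p_j$ converge locally uniformly on $\Rn+iV$ to a continuous extension $F$ of $f$. It is holomorphic on the cosets of $V_\C$, and $|F|\leq\|f\|_se^{sU}$. An entire function on $b+V_\C$ is determined by its values on $b+V$, so $F$ does not depend on $s$.

Conversely, let $F$ be as in the statement. Its restriction to $\Rn$ is in $\Cphi$, because $U\leq\varphi$ there. By \eqref{eq:coset}, each function $z\mapsto F(b+z)$ on $V_\C$ satisfies the hypotheses of Proposition~\ref{prop:entire} for $\varphi|_V$. Lemma~\ref{lem:localization}(2) then shows that $F|_{\Rn}\in\alg_a$.

\emph{Part} (3). For each of the spaces $X$ there are continuous injections
\[
\op_\varphi\hookrightarrow X\hookrightarrow L_1(\Rn,w^{t+1}\,dx),
\]
and $\test$ is dense in $X$. For $\op_{w^t}$ this density is a theorem of Zapata; see \cite[Section~4.1]{deJeu}.

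Suppose that $V=0$. Then $\alg_a$ contains $\test$ by Lemma~\ref{lem:localization}(1), so that $\alg_a=\Cphi$. If $a=0$, this says that $\poly$ is dense in $\Cphi$. If $a=1$ and $\lambda_0$ is an interior point of $\overline E$, then by Lemma~\ref{lem:algebra} the closure of $\EE(E)$ contains $e_{i\lambda_0}\alg_1=\Cphi$. In both cases Lemma~\ref{lem:smoothing} gives density in $\op_\varphi$, and hence in $X$.

Suppose that $V\neq0$. It suffices to show that no $\poly_{a\tau}$ is dense in $X$. Take a nonzero $\chi\in\test$ with $\chi\geq0$, and assume that $p_j\to\chi$ in $X$, with $p_j\in\poly_{a\tau}$. For sufficiently large $s\geq\tau$, \eqref{eq:temperate} implies
\[
\|f*\chi\|_s\leq C\int_{\Rn}|f|w^{t+1}\,dx.
\]
So $\|p_j*\chi-\chi*\chi\|_s\to0$. By \eqref{eq:evaluation}, $\chi*\chi$ is real analytic on every coset of $V$. This is impossible for a nonzero function with compact support. \qed

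\section{Hall's condition on lines}\label{sec:lines}

We now prove Theorem~\ref{thm:lines}. If $y\in H(\varphi)$ and $u\in\UU_d$, then the Poisson inequality for $u(\zeta y)-a|y|\ima\zeta$ in the upper half-plane gives
\[
u(iy)\leq a|y|+\frac1\pi\int_{-\infty}^\infty\frac{\varphi(ty)}{1+t^2}\,dt.
\]
Hence $H(\varphi)\subset V_a(\varphi)$.

For the opposite inclusion, recall from Proposition~\ref{prop:subspace} that the envelope of the restriction of $\varphi$ to $V_a(\varphi)$ is finite everywhere. This restriction inherits the hypotheses of the theorem. We may therefore assume that $n\geq1$ and that $U$ is finite on all of $\Cn$. It then suffices to prove that
\begin{equation}\label{eq:goal}
\int_1^\infty\frac{\Phi(t)}{t^2}\,dt<\infty,\qquad\text{where }\Phi(t)=\max_{|x|\leq t}\varphi(x).
\end{equation}
This reduction is essential: both arguments below use the finiteness of $U$ in all directions simultaneously.

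\subsection{The trigonometric case}
Let $a=1$. Let $\nu_j$ be the measure which Lemma~\ref{lem:jensen} provides for the point $ie_j$, and put $\nu=\nu_1+\cdots+\nu_n$. Then $\int\varphi\,d\nu<\infty$.

\emph{Step 1: an upper bound for the tails of $\nu$.} For $R>0$ and $1\leq k\leq n$ let
\[
u(z)=\max\Big(\log\Big|\frac{\sin(z_k/R)}{z_k/R}\Big|,\,-1\Big).
\]
Then $u(z)\leq|y|/R$ and $u(ie_j)\geq0$. On $\Rn$ we have $u\leq0$, and $u=-1$ where $|x_k|\geq3R$. By Lemma~\ref{lem:jensen}, $\nu_j\{|x_k|\geq3R\}\leq U(ie_j)/R$. Consequently
\begin{equation}\label{eq:tail}
\nu\{|x|>R\}\leq C/R\qquad(R>0).
\end{equation}

\emph{Step 2: a lower bound in every direction.} We claim that there are $0<\delta\leq1/2$ and $R_0>0$ such that
\begin{equation}\label{eq:cap}
\nu\{\,x\mid|x|\leq R,\ (\theta,x)>\delta R\,\}\geq1/R\qquad(|\theta|=1,\ R\geq R_0).
\end{equation}
Let $G_\delta(\zeta)=G((2\zeta+1-\delta)/(1+\delta))$ be the Green function for the interval $[-1,\delta]$. For real $t$ we have $G_\delta(t)\leq\log(4|t|+2)$, and $G_\delta(it)\sim|t|/\sqrt\delta$ as $t\to0$. Given $\theta$, choose $j$ with $|(\theta,e_j)|\geq n^{-1/2}$. Apply Lemma~\ref{lem:jensen} with $\tau=0$ to $G_\delta((\theta,z)/R)$. For $R\geq R_0(\delta)$ this gives
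\[
\frac1{2R\sqrt{n\delta}}\leq\int G_\delta\big((\theta,x)/R\big)\,d\nu(x).
\]
Summing \eqref{eq:tail} over dyadic shells, we see that the region $|x|>R$ contributes at most $C_2/R$, with $C_2$ independent of $\delta$ and $\theta$. For $|x|\leq R$ the integrand is at most $\log6$, and it vanishes unless $(\theta,x)>\delta R$. Thus \eqref{eq:cap} holds if we fix $\delta$ so small that $1/(2\sqrt{n\delta})\geq C_2+\log6$.

\emph{Step 3: decomposition of a vector.} Put
\[
m(R)=R\int_{\delta R<|x|\leq R}\varphi\,d\nu.
\]
By Fubini's theorem,
\begin{equation}\label{eq:m}
\int_0^\infty\frac{m(R)}{R^2}\,dR\leq\log(1/\delta)\int\varphi\,d\nu<\infty.
\end{equation}
By \eqref{eq:cap}, for $|\theta|=1$ and $R\geq R_0$ there is a point $x'$ with $|x'|\leq R$, $(\theta,x')>\delta R$ and $\varphi(x')\leq m(R)$.

Let $\delta t\geq R_0$ and $|x|\leq t$. Write $x=|x|\theta$ and choose such a point $x'$ for $R=\delta t$. Then
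\[
|x-x'|^2\leq|x|^2-2\delta^2t|x|+\delta^2t^2\leq(1-\delta^2)t^2.
\]
The last inequality holds at $|x|=0$ and at $|x|=t$, and in between by convexity. Put $q=\sqrt{1-\delta^2}$, and fix $J$ with $Kq^J\leq1/2$, where $K$ is the constant of quasi-subadditivity. For $t\geq t_0=R_0/(\delta q^J)$ we can repeat the construction $J$ times and obtain
\[
x=x_0+\cdots+x_{J-1}+h,\qquad\varphi(x_l)\leq m(\delta q^lt),\qquad|h|\leq q^Jt.
\]
Splitting off $h$ first, quasi-subadditivity gives
\[
\Phi(t)\leq K\Phi(q^Jt)+C\sum_{l=0}^{J-1}m(\delta q^lt)\qquad(t\geq t_0).
\]
Let $I(\rho)=\int_{t_0}^\rho\Phi(t)t^{-2}\,dt$. Integrating the last inequality and using \eqref{eq:m}, we get
\[
I(\rho)\leq Kq^JI(\rho)+C\leq\tfrac12I(\rho)+C,
\]
with $C$ independent of $\rho$. This proves \eqref{eq:goal}, and with it the first part of the theorem.

\subsection{The polynomial case}
Let $a=0$, and assume that $\varphi$ is even and satisfies \eqref{eq:lower}. The sets $B_j=\{\varphi\leq2^j\}$ are compact and symmetric. We consider only $j\geq j_0$, where $j_0$ is so large that $B_{j_0}$ contains the unit ball and $2^{j_0-1}\geq K$. Put
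\[
r_j=\min_{|\theta|=1}\max_{x\in B_j}|(\theta,x)|,
\]
and let $\theta_j$ be a minimizing vector. The $r_j$ are at least $1$ and increase to infinity. The convex hull of $B_j$ contains the ball of radius $r_j$ about the origin. By Carath\'eodory's theorem, \eqref{eq:lower} and quasi-subadditivity, it follows that
\begin{equation}\label{eq:inradius}
\Phi(r_j)\leq C2^j.
\end{equation}

Consider the plurisubharmonic functions
\[
u_J(z)=\sum_{j=j_0}^J2^jG\big((\theta_j,z)/r_j\big).
\]
Let $x\in\Rn$. If $x\in B_j$, the $j$th term vanishes. If $x\notin B_j$, put $t=(2^{j-1}/(K\varphi(x)))^{1/\beta}<1$. Then $tx\in B_j$ by \eqref{eq:lower}, so that $|(\theta_j,x)|/r_j\leq1/t$. Therefore
\[
u_J(x)\leq C\sum_{2^j<\varphi(x)}2^j\big(1+\log(2^{-j}\varphi(x))\big)\leq C_3\varphi(x),
\]
with $C_3$ independent of $J$. Thus $u_J/C_3\in\UU_d$ for large $d$. Evaluation at $ie_1,\ldots,ie_n$ gives
\[
\sum_{j\geq j_0}\frac{2^j}{r_j}\leq\sum_{k=1}^n\sum_{j\geq j_0}\frac{2^j|(\theta_j,e_k)|}{r_j}\leq2C_3\sum_{k=1}^nU(ie_k)<\infty.
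\]
By \eqref{eq:inradius}, $\int_{r_j}^{r_{j+1}}\Phi(t)t^{-2}\,dt\leq C2^j/r_j$. Summation yields \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:lines}. \qed

\subsection{Examples}

\begin{example}\label{ex:rotating}
Let $n=2$ and $\theta_j=(1,1/j)$. Put $\alpha_j=j/\log R_j$, where $R_j\geq(j+1)^2$ increases so rapidly that $\sum_j\alpha_j\leq1$ and $\sum_{l>j}\alpha_l\leq1/(jR_j^3)$ for all $j\geq1$. Let
\[
\varphi(x)=1+|x|^{1/2}+\sum_{j=1}^\infty\alpha_j\min\big(|(\theta_j,x)|,\ |R_j(\theta_j,x)|^{1/2}\big).
\]
This exponent is even and subadditive, and satisfies \eqref{eq:lower} with $\beta=1/2$. For a unit vector $y$, the $j$th term contributes at least $j|(\theta_j,y)|/2$ to $\int_1^\infty\varphi(ty)t^{-2}\,dt$. These numbers do not tend to zero, so $H(\varphi)=0$. Hence $\poly$ is dense in $\op_w$.

Now fix $v\neq0$. For large $j$ there is a vector $h_j$ orthogonal to $\theta_j$ with $(v,h_j)=1$ and $|h_j|\leq Cj$. For $R_{j-1}^3\leq t\leq R_j^3$ the terms of index greater than $j$ have a bounded sum at $th_j$, and the $j$th term vanishes. So
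\[
\varphi(th_j)\leq C(jR_{j-1}t)^{1/2}\leq Ct^{3/4}.
\]
Taking $t=m^{4/3}$, we find $\|(v,x)^mw\|_\infty^{1/m}\geq cm^{4/3}$ for large $m$. Thus \eqref{eq:qa} fails for every $v\neq0$.
\end{example}

\begin{example}\label{ex:parabola}
Let $\Gamma=\{\,(t,t^2)\mid t\in\R\,\}$ and
\[
\varphi(x)=1+|x_1|^{1/2}+\dist(x,\Gamma)^2.
\]
This is a temperate exponent on $\R^2$. It grows at least linearly on every line, so \eqref{eq:hall} holds. If $a=0$ and $u\in\UU_d$, then $u(\zeta,\zeta^2)$ has logarithmic growth and is at most $1+|\zeta|^{1/2}$ on the real axis. The Poisson inequality shows that $U(\zeta,\zeta^2)<\infty$ for all $\zeta\in\C$. Taking $\zeta=i$ and $\zeta=1+i$, we conclude that $V_0(\varphi)=\R^2$. Hence the closure of the polynomials consists of entire functions of two variables, although Hall's integral diverges on every line.
\end{example}

\section{Applications}\label{sec:applications}

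\subsection{Modules over the polynomials}
The method of \cite{deJeu} replaces $\poly$ by $\test$ for generators with quasi-analytic decay. For temperate decay we can now say exactly when this is allowed, and what takes the place of $\test$ otherwise.

\begin{corollary}
Let $X$ be a locally convex space and let $\mathcal G\subset X$. Suppose that for each $g\in\mathcal G$ a temperate exponent $\varphi_g$ and a continuous linear map $f\mapsto f\cdot g$ from $\op_{\varphi_g}$ into $X$ are given. Let $L_g$ consist of the functions in $\op_{\varphi_g}$ which have an extension as in Theorem~\textup{\ref{thm:main}(2)} for $a=0$. Then $\sum_g\poly\cdot g$ and $\sum_gL_g\cdot g$ have the same closure in $X$. If $V_0(\varphi_g)=0$, then $L_g$ may be replaced by $\test$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:smoothing}, $L_g$ is the closure of $\poly$ in $\op_{\varphi_g}$. If $V_0(\varphi_g)=0$, it is the whole space, in which $\test$ is dense. The assertions follow by continuity.
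\end{proof}

If $V_0(\varphi)\neq0$, the replacement by $\test$ already fails for $X=C_w$ and $g=1$.

\subsection{Determinate measures}
For $n\geq2$, determinacy of a measure does not in general imply that the polynomials are dense in its $L_2$-space \cite{BT}. For temperate exponents it does.

\begin{corollary}
Let $\varphi$ be a temperate exponent and $d\mu=e^{-\varphi}\,dx$. Then $\mu$ is determinate if and only if $V_0(\varphi)=0$. In that case every positive measure $\nu$ with $\int e^{s\varphi}\,d\nu<\infty$ for some $s>0$ is determinate, and $\poly$ is dense in $L_p(\Rn,\nu)$ for $1\leq p<\infty$.
\end{corollary}

\begin{proof}
If $V_0(\varphi)=0$, then $\poly$ is dense in $\Cphi$, which maps continuously onto a dense subspace of $L_p(\Rn,\nu)$. Density of $\poly$ for one $p>2$ implies determinacy \cite{Fuglede}. This applies in particular to $\nu=\mu$. If $V_0(\varphi)\neq0$, then $\poly$ is not dense in $L_1(\Rn,\mu)$. So there is a nonzero real $h\in L_\infty(\Rn,\mu)$ with $|h|\leq1$ which annihilates $\poly$. The positive measure $(1+h)\mu$ has the same moments as $\mu$.
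\end{proof}

\subsection{A Denjoy--Carleman theorem for Beurling algebras}
Domar \cite{Domar} proved that the Beurling algebra with a submultiplicative weight $e^\varphi\geq1$ is regular precisely when the logarithmic integral converges in \emph{every} direction. The next theorem describes the opposite extreme, and gives a propagation law for zeros in the intermediate cases. For $n=1$ and subadditive $\varphi$ the uniqueness statement follows from a gap theorem of de Branges \cite{deBranges}. No growth of $\varphi$ at infinity is assumed here.

\begin{theorem}\label{thm:DC}
Let $\varphi:\Rn\to[0,\infty)$ be continuous, with $\varphi(x+h)\leq K(\varphi(x)+\varphi(h)+1)$ for all $x,h$. If $\mu$ is a complex measure with $\int e^\varphi\,d|\mu|<\infty$, then the support of $\widehat\mu$ is invariant under translation by $H(\varphi)^\perp$. A nonzero measure of this kind with $\widehat\mu$ vanishing on a nonempty open set exists if and only if $H(\varphi)\neq0$.
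\end{theorem}

\begin{proof}
The function $\psi=1+\varphi+|x|^{1/2}$ is a quasi-subadditive exponent, so $V_1(\psi)=H(\psi)=H(\varphi)$. Choose a Gevrey function $\chi\in\test$ with integral $1$ and $|\widehat\chi(x)|\leq C\exp(-|x|^{2/3})$, and let $\chi_\epsilon$ be the corresponding mollifiers. Then $\widehat\mu*\chi_\epsilon$ is the Fourier transform of a measure $\mu_\epsilon$ with $\int e^\psi\,d|\mu_\epsilon|<\infty$.

Suppose that $\widehat\mu$ vanishes on an open set $\Omega$. Let $\lambda_0\in\Omega$ and $\xi\in H(\varphi)^\perp$. For small $\epsilon$, the transform $\widehat{\mu_\epsilon}$ vanishes near $\lambda_0$. By Lemma~\ref{lem:algebra}, the measure $e_{-i\lambda_0}\mu_\epsilon$ annihilates $\alg_1(\psi)$. This algebra contains $e_{-i\xi}$, so $\widehat{\mu_\epsilon}(\lambda_0+\xi)=0$. Letting $\epsilon\to0$, we see that $\widehat\mu$ vanishes on $\Omega+\xi$. This proves the invariance, and also that $\mu=0$ if $H(\varphi)=0$ and $\Omega\neq\emptyset$.

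If $H(\varphi)\neq0$, then $\EE(\{|\lambda|<1\})$ is not dense in $C_{e^{-\psi}}$ by Theorem~\ref{thm:main}(3). Any nonzero measure annihilating this subspace is as required.
\end{proof}

\subsection{Unique continuation for L\'evy semigroups}
Let $(\mu_t)_{t>0}$ be the laws of a L\'evy process on $\Rn$, with Gaussian covariance $Q$ and L\'evy measure $\Pi$. The vectors $y$ for which the inner product of the process with $y$ has paths of bounded variation form the subspace
\[
L=\Big\{\,y\ \Big|\ Qy=0,\ \int\min(1,|(y,\xi)|)\,d\Pi(\xi)<\infty\,\Big\}.
\]
Its role in describing the support of $\mu_t$ itself is classical \cite{Tortrat}. The following result allows initial data of arbitrary sign, where cancellation can occur.

\begin{theorem}
Let $t>0$. For every $f\in L_2(\Rn,dx)$ the support of $f*\mu_t$ is invariant under translation by $L^\perp$. There exists a nonzero $f\in L_2(\Rn,dx)$ such that $f*\mu_t$ vanishes on a nonempty open set if and only if $L\neq0$.
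\end{theorem}

\begin{proof}
By the L\'evy--Khintchine formula, the characteristic function of $\mu_t$ has modulus $e^{-t\varphi}$, where
\[
\varphi(x)=\tfrac12(Qx,x)+\int\big(1-\cos(x,\xi)\big)\,d\Pi(\xi).
\]
We have $\varphi(x+h)\leq2\varphi(x)+2\varphi(h)$. Since $\int_\R(1-\cos br)(1+r^2)^{-1}\,dr=\pi(1-e^{-|b|})$ for real $b$, we also have $H(\varphi)=L$.

For a mollifier $\chi_\epsilon$, the Fourier transform of $f*\chi_\epsilon*\mu_t$ is integrable against $e^{t\varphi}$. By Theorem~\ref{thm:DC}, the support of $f*\chi_\epsilon*\mu_t$ is invariant under $L^\perp$. Letting $\epsilon\to0$ gives the first statement. If $L=0$ and $f*\mu_t$ vanishes on a nonempty open set, it follows that $f*\mu_t=0$. Then $f=0$, as $\widehat{\mu_t}$ has no zeros.

Suppose that $L\neq0$, and put $\psi=1+\varphi+|x|^{1/2}$. For each $s>0$, Theorem~\ref{thm:DC} gives a measure $\mu\neq0$ with $\int e^{s\psi}\,d|\mu|<\infty$ whose Fourier transform vanishes on a ball. Choose $\chi\in\test$, supported in the unit ball, with $\rho=\mu*\chi\neq0$. If $s$ is large enough, then $|\rho|\leq Ce^{-t\psi}$ by \eqref{eq:temperate}. Hence $\widehat f=\rho/\widehat{\mu_t}$ defines a nonzero $f\in L_2(\Rn,dx)$. The function $f*\mu_t$ is a constant multiple of the inverse Fourier transform of $\rho$, and so vanishes on a ball.
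\end{proof}

\appendix

\section{Jensen measures}

The following is a weighted form of Edwards' duality theorem \cite{Edwards}. For $\tau\geq0$ let $\LL_\tau$ be the set of continuous plurisubharmonic functions $u$ on $\Cn$ which are bounded below and satisfy $u(z)\leq C_u\log(e+|z|)+\tau|y|$ for some constant $C_u$.

\begin{lemma}\label{lem:jensen}
Let $a=1$ and suppose that $U(z_0)<\infty$. Then there is a probability measure $\nu$ on $\Rn$ such that $\int\varphi\,d\nu\leq U(z_0)$ and
\[
u(z_0)\leq\int u\,d\nu+\tau U(z_0)\qquad(\tau\geq0,\ u\in\LL_\tau).
\]
\end{lemma}

\begin{proof}
If $u\in\LL_\tau$ and $u\leq b\varphi$ on $\Rn$, with $b\geq0$, then for every $\epsilon>0$ the function $u/(b+\tau+\epsilon)$ lies in some $\UU_d$. Hence $u(z_0)\leq(b+\tau)U(z_0)$.

On the space of real continuous functions $g=O(\varphi)$ define
\[
q(g)=\inf\{\,(b+\tau)U(z_0)-u(z_0)\mid b,\tau\geq0,\ u\in\LL_\tau,\ g\leq b\varphi-u\text{ on }\Rn\,\}.
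\]
By the first paragraph $q(0)=0$. Since admissible triples $(b,\tau,u)$ exist for each $g$, and can be added and multiplied by positive numbers, $q$ is finite and sublinear. The Hahn--Banach theorem gives a linear functional $\Lambda\leq q$. From the definition of $q$ we read off that $\Lambda$ is positive, that $\Lambda(\varphi)\leq U(z_0)$, and that
\[
\Lambda(-u)\leq\tau U(z_0)-u(z_0)\qquad(u\in\LL_\tau).
\]
The choice $u=\pm1$, $\tau=0$ gives $\Lambda(1)=1$.

Let $\nu$ be the positive measure representing $\Lambda$ on $C_c(\Rn)$. Then $\int\varphi\,d\nu\leq\Lambda(\varphi)$. Both $\Lambda$ and $\nu$ are continuous for the norm $\|g/\varphi\|_\infty$, so they agree on all $g=o(\varphi)$. These functions include the constants and the restrictions of the elements of $\LL_\tau$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
C.~Berg and M.~Thill, Rotation invariant moment problems, {\it Acta Math.} {\bf 167} (1991), 207--227.

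\bibitem{deBranges}
L.~de Branges, ``Hilbert spaces of entire functions,'' Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{Domar}
Y.~Domar, Harmonic analysis based on certain commutative Banach algebras, {\it Acta Math.} {\bf 96} (1956), 1--66.

\bibitem{Edwards}
D.A.~Edwards, Choquet boundary theory for certain spaces of lower semicontinuous functions, in ``Function algebras,'' Scott-Foresman, Chicago, 1966, 300--309.

\bibitem{FS}
J.-P.~Ferrier and N.~Sibony, Approximation pond\'er\'ee sur une sous-vari\'et\'e totalement r\'eelle de $\C^n$, {\it Ann.\ Inst.\ Fourier} {\bf 26} (1976), no.~2, 101--115.

\bibitem{Fuglede}
B.~Fuglede, The multidimensional moment problem, {\it Expo.\ Math.} {\bf 1} (1983), 47--65.

\bibitem{Hormander}
L.~H\"ormander, ``An introduction to complex analysis in several variables,'' 3rd edition, North-Holland, Amsterdam, 1990.

\bibitem{HW}
L.~H\"ormander and J.~Wermer, Uniform approximation on compact sets in $\C^n$, {\it Math.\ Scand.} {\bf 23} (1968), 5--21.

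\bibitem{deJeu}
M.~de Jeu, Subspaces with equal closure, {\it Constr.\ Approx.} {\bf 20} (2004), 93--157; arXiv:math/0111015.

\bibitem{KP}
D.P.~Kimsey and M.~Putinar, Moment indeterminateness: the Marcel Riesz variational principle, arXiv:2307.16018.

\bibitem{Koosis}
P.~Koosis, ``The logarithmic integral I,'' Cambridge University Press, Cambridge, 1988.

\bibitem{LM}
N.~Levinson and H.P.~McKean, Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise, {\it Acta Math.} {\bf 112} (1964), 99--143.

\bibitem{Mergelyan}
S.N.~Mergelyan, Weighted approximation by polynomials, {\it Amer.\ Math.\ Soc.\ Transl.\ (2)} {\bf 10} (1958), 59--106.

\bibitem{Nachbin}
L.~Nachbin, ``Elements of approximation theory,'' Van Nostrand, 1967.

\bibitem{Putinar}
M.~Putinar, Approximation in the mean and bounded point evaluations on reduced Stein curves, arXiv:2612.10102.

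\bibitem{Taylor}
B.A.~Taylor, On weighted polynomial approximation of entire functions, {\it Pacific J.\ Math.} {\bf 36} (1971), 523--539.

\bibitem{Tortrat}
A.~Tortrat, Le support des lois ind\'efiniment divisibles dans un groupe ab\'elien localement compact, {\it Math.\ Z.} {\bf 197} (1988), 231--250.

\bibitem{Zapata}
G.~Zapata, Bernstein approximation problem for differentiable functions and quasi-analytic weights, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 182} (1973), 503--509.

\end{thebibliography}
\end{document}
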